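\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Integral factorial ratios of height $2$: sharp norm bounds and exceptional lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $a_1,\ldots,a_K$ and $b_1,\ldots,b_L$ be natural numbers with the same sum. We study when
$$
\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!}
$$
is an integer for every $n$. The difference $D=L-K$ is the {\sl height} of the ratio.

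For $D=1$ the answer is known. Following an observation of Rodriguez-Villegas \cite{RV}, Bober \cite{B} deduced from the work of Beukers and Heckman \cite{BH} that the primitive solutions form three infinite families and $52$ sporadic cases. Soundararajan \cite{S1} gave a direct proof using an $L^2$ norm: a ratio of height $1$ is integral exactly when its norm is $1/4$.

For $D=2$ the closest earlier work is \cite{S2}. Its main theorem says that, for an unspecified small $\delta>0$, all but finitely many primitive ratios with norm at most $1/3+\delta$ lie in explicit families and are integral. It is conjectured there that the finitely many remaining ratios are integral too. We disprove this: the ratio
\begin{equation}\label{ex}
\frac{(90n)!\,(15n)!\,(10n)!\,(6n)!}{(45n)!\,(30n)!\,(20n)!\,(18n)!\,(5n)!\,(3n)!}
\end{equation}
has norm $29/90<1/3$, and is not an integer when $n=24$. We also find the exact range of $\delta$ in that theorem, and extend the classification of integral ratios to all norms below $13/36$. Finally, with no restriction on the norm, we determine all integral two parameter families of height $2$ of the shape constructed in \cite{S2}.

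We use the notation of \cite{S1,S2}. A {\sl list} $\fa$ is a finite non-empty multiset of non-zero integers containing no pair $a,-a$. It has a length $\ell(\fa)$, a sum $s(\fa)$, and a height $h(\fa)$, which counts negative entries minus positive entries. It is {\sl primitive} if its entries have gcd $1$, and {\sl balanced} if $s(\fa)=0$. The {\sl dilate} $k\fa$, for an integer $k\neq0$, has all entries multiplied by $k$. Lists are added by joining them and cancelling pairs $a,-a$. With $\psi(x)=1/2-\{x\}$, put
$$
\fa(x)=\sum_{a\in\fa}\psi(ax),\qquad N(\fa)=\int_0^1\fa(x)^2\,dx,\qquad M(\fa)=\sup_x|\fa(x)|,
$$
where $x$ is kept away from the points at which some $ax$ is an integer. The function $\fa(x)$ is odd, and
\begin{equation}\label{basic}
\fa(0^+)=-h(\fa)/2,\qquad \fa(x)\equiv \ell(\fa)/2-s(\fa)x \pmod 1.
\end{equation}
A factorial ratio corresponds to the balanced list $[a_1,\ldots,a_K,-b_1,\ldots,-b_L]$, and its norm is the value of $N$. By Landau's criterion (see \cite{B}), a balanced list of height $D$ is integral if and only if $M(\fa)\le D/2$. An integral list of height $2$ is {\sl reducible} if it is the sum of two integral lists of height $1$.

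\begin{theorem}\label{main}
Consider the primitive balanced lists of height $2$ with norm at most $1/3+\delta$.

1. If $\delta<1/180$, then all but finitely many of them belong to the $32$ families listed in Section 6. Every member of these families is integral.

2. If $\delta\ge1/180$, then infinitely many of them are not integral.

3. If $\delta<1/36$, then all but finitely many of the integral ones are reducible or belong to the $27$ two parameter families listed in Section 6. This fails for every $\delta>1/36$.
\end{theorem}

The count in \cite[Theorem 1.2]{S2} is $28$ rather than $32$; four reducible families are missing there, and we identify them in Section 6. Our next result shows that the finitely many exceptions in part 1 cannot be removed, and that they are a feature of height $2$ alone.

\begin{theorem}\label{exc}
The set of primitive balanced lists of height $D$ that have norm at most $(D+2)/12$ and are not integral is empty for $D=1$, finite and non-empty for $D=2$, and infinite for every $D\ge3$.
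\end{theorem}

It follows that there is a least norm among non-integral balanced lists of height $2$. It is at most $29/90$, but we have not determined it.

To describe the families, call the dilates of $[1]$ and $[-1,2]$ {\sl atoms}. Their functions are $\psi(ax)$ and $\psi(ax+1/2)$. Given primitive lists $\fb$ and $\fc$ with non-zero sums, let $\F_D(\fb,\fc)$ be the set of lists of height $D$ of the form
\begin{equation}\label{fam}
a\fb+b\fc+c\fe,\qquad c=-as(\fb)-bs(\fc),\quad (a,b)=1,\quad abc\neq0.
\end{equation}
Here $\fe$ is whichever of $[1]$ and $[-1,2]$ makes the length congruent to $D$ modulo $2$.

\begin{theorem}\label{crit}
If $M(\fb)+M(\fc)\le(D+1)/2$, then every list in $\F_D(\fb,\fc)$ is integral. Otherwise only finitely many are.
\end{theorem}

A sufficient condition was given in \cite[Theorem 1.4]{S2} for $\fe=[1]$, assuming that one list is monotone and that the two sums are coprime. Theorem \ref{crit} needs none of these assumptions. It also confirms the expectation in \cite{S2} that only finitely many primitive lists $[3a,18a,-a,-9a,-b,b-11a]$ of height $2$ are integral, since $[3,18,-1,-9]$ takes the value $19/18$ at $(13/18)^+$.

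\begin{theorem}\label{class}
Let $\fb$ and $\fc$ be primitive lists with positive sums, neither an atom. Then $\F_2(\fb,\fc)$ contains infinitely many integral lists for exactly $180$ unordered pairs $\{\fb,\fc\}$. These are the pairs of lists from Proposition \ref{table} with $M(\fb)+M(\fc)\le3/2$ and at least one of odd length. For two of these pairs every member of the family is reducible. For the other $178$, all but finitely many members are irreducible.
\end{theorem}

If $\fb$ or $\fc$ is an atom, the integral families are reducible (Lemma \ref{red}). The $55$ irreducible families obtained in Sections 3 and 5 of \cite{S2} are among the $178$. Integral families of other shapes exist, such as those of Askey and Wider discussed in \cite{S2}, and we do not classify them.

\section{Toward the proof of Theorem \ref{main}}

\noindent It is convenient to put $Q=12N$. By \cite[(2.1)]{S1},
$$
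Q(\fa)=\langle\fa,\fa\rangle,\qquad\text{where}\qquad \langle\fa,\fb\rangle=\sum_{a\in\fa}\sum_{b\in\fb}\frac{(a,b)^2}{ab}.
$$
We borrow two tools from \cite{S1}. First, if the prime $p$ divides no entry of $\fb$, then $\langle\fb,p\fc\rangle=\langle\fb,\fc\rangle/p$, and so
\begin{equation}\label{split}
Q(\fb+p\fc)=\Big(1-\frac1p\Big)\big(Q(\fb)+Q(\fc)\big)+\frac1pQ(\fb+\fc),
\end{equation}
with $Q=0$ for an empty sum. Second, replacing each odd entry $a$ of $\fa$ by $2a,-a$ gives a list $\overline\fa$ with $\overline\fa(x)=\fa(x+1/2)$. This involution preserves $s$, $Q$, $M$ and primitivity. It changes the parity of the length exactly when $s$ is odd.

Write $\fe_0=[1]$ and $\fe_1=[-1,2]$. Atoms have $Q=1$ and $M=1/2$. For coprime $a$ and $b$,
\begin{equation}\label{atoms}
\langle a\fe_i,b\fe_j\rangle=\begin{cases}1/(ab)&\text{if $ib+ja$ is even},\\ -1/(2ab)&\text{otherwise.}\end{cases}
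\end{equation}
Thus a sum of two atoms has $Q=2\pm2/m$ for an integer $m$, and $Q=2\pm1/m$ if its length is odd. Formula \eqref{atoms} also identifies the sums of two atoms with $Q<8/5$.
\begin{itemize}
\item If $Q=1$, the sum is an atom, and the sums of the two summands are in the ratio $1:1$ or $2:-1$.
\item If $Q=4/3$, it is $\fe+(-3)\fe$ for an atom $\fe$.
\item If $Q=3/2$, it is a dilate of one of the following, where all representations are shown:
\begin{equation}\label{reps}
\begin{aligned}
{}[1,-4]&=[1]+[-4]=[1,-2]+[2,-4],\\
[1,-2,4]&=[1]+[-2,4]=[1,-2]+[4].
\end{aligned}
\end{equation}
\end{itemize}
Those of odd length with $Q=5/3$ are the dilates of
\begin{equation}\label{odd}
[6,-2,-3],\quad[1,6,-2],\quad[2,3,-1],\quad[1,6,-3].
\end{equation}

The next lemma is essentially \cite[Lemma 2.1]{S2}. Since $[1,-3,12]$ and $[1,-4,12]$ are absent from that statement, we give a full proof.

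\begin{lemma}\label{small}
A list with $Q<31/15$ is an atom, a sum of two atoms, or a dilate of $\fb$ or $\overline\fb$, where $\fb$ is either $[1,-3,9]$, with $Q=17/9$, or one of the following nine lists, with $Q=2$:
\begin{gather*}
[1,-3,-4],\ [1,-3,12],\ [1,-4,12],\ [3,4,-12],\ [1,-3,-4,6],\\
[1,-3,-4,12],\ [1,-4,-6,12],\ [1,-2,-3,12],\ [2,-3,-4,12].
\end{gather*}
In all cases $M\le1$.
\end{lemma}

\begin{proof}
We use induction on the sum of the absolute values of the entries. Let $\fa$ be primitive with $Q(\fa)<31/15$. By the induction hypothesis, smaller lists have $Q\ge1$, and those with $Q<8/5$ are the ones described above.

Suppose first that all entries are $\pm$ powers of $2$. Let $n_i$ be the signed multiplicity of $2^i$, and put $c_j=\sum_{i\le j}2^{i-j}n_i$. Summing geometric series gives
\begin{equation}\label{two}
Q(\fa)=\tfrac34\sum_{j\ge0}c_j^2.
\end{equation}
Hence $|c_0|=1$ and $|c_1|=1/2$. After a change of sign, $\fa=\fe+4\fc$ with $\fe=[1]$ or $[1,-2]$ and $\fc$ possibly empty. We have $\langle\fe,4\fc\rangle=\frac14\langle[\pm1],\fc\rangle$. If $\fc$ is neither empty nor an atom, then $Q(\fc)\ge3/2$, and
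$$
Q(\fa)=\tfrac34(1+Q(\fc))+\tfrac14Q(\fc+[\pm1])\ge17/8,
$$
which is too large.

Otherwise let $p\ge3$ be the largest prime dividing an entry, and write $\fa=\fb+p\fc$ as in \eqref{split}. We may suppose that $\fb$ and $\fc$ are not both atoms. Let $p\ge5$. If exactly one of them is an atom, then $\fb+\fc$ is non-empty and $Q(\fa)\ge\frac45\cdot\frac73+\frac15=\frac{31}{15}$. If neither is, then $Q(\fa)\ge\frac45\cdot\frac83$. Both cases are excluded.

So $p=3$, the entries of $\fb$ are $\pm$ powers of $2$, and
$$
2Q(\fb)+2Q(\fc)+Q(\fb+\fc)<31/5.
$$
If $\fc=-\fb$, then $Q(\fb)=3/2$, which gives $[1,-3,-4,12]$ and its image under the involution. If not, then $Q(\fb)+Q(\fc)<13/5$. One of the two is then an atom $\fe$, and the other, $\ff$, has $Q(\ff)=4/3$ or $3/2$.

If $Q(\ff)=4/3$, then $\fb=\fe$ and $\fc=\fe'+(-3)\fe'$ for an atom $\fe'$. Thus $Q(\fa)=\frac73+\frac49\langle\fe,\fe'\rangle$. By \eqref{atoms} this forces $\fe'=-\fe$, giving $[1,-3,9]$ and its image.

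If $Q(\ff)=3/2$, then $Q(\fe+\ff)<6/5$, so $\fe+\ff$ is an atom. Up to dilation, $\ff$ is one of the two lists in \eqref{reps}, and $-\fe$ is one of the four atoms displayed beside it. The sixteen lists $\fe+3\ff$ and $\ff+3\fe$ are, up to sign, the other eight lists of the lemma and their images.

Evaluating at the discontinuities gives $M([1,-3,9])=17/18$. For the nine lists, in order, it gives $M=1,1,1,\frac{11}{12},1,1,\frac34,1,\frac{11}{12}$.
\end{proof}

In particular, a list with $Q<2$ has $|h|\le1$ and $s\ne0$. A list of odd length that is not an atom has $Q\ge3/2$.

\begin{lemma}\label{bal}
A balanced list has $Q\ge2$. It has $Q\ge3$ if its length is odd, and $Q\ge7/3$ if $|h|\ge2$.
\end{lemma}

\begin{proof}
The first bound was just noted, and the second follows from \eqref{basic}. Let $\fa$ be primitive and balanced with $|h(\fa)|\ge2$. If its entries are $\pm$ powers of $2$, then $c_0$ in \eqref{two} is even and non-zero, so $Q\ge3$.

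Otherwise write $\fa=\fb+p\fc$ as in \eqref{split}, with $p$ odd. Since $\fb+\fc$ has the same height as $\fa$, we have $Q(\fb+\fc)\ge2$. Either one of $\fb,\fc$ has $|h|\ge2$, or they have the same height $\pm1$. In the latter case they are not both single entries, as $\fa$ is balanced. In both cases $Q(\fb)+Q(\fc)\ge5/2$, and so $Q(\fa)\ge\frac23\cdot\frac52+\frac23=\frac73$.
\end{proof}

We shall twice use the following remark. Given an infinite sequence of vectors of fixed length with non-zero integer coordinates, we may pass to a subsequence on which each ratio of two coordinates is either constant or takes distinct values. Having constant ratio is an equivalence relation, which divides the coordinates into {\sl classes}. If $x$ and $y$ are in different classes, then $(x,y)^2/(xy)\to0$.

\begin{proposition}\label{reduce}
Let $R<13/3$. Any infinite set of primitive balanced lists of height $2$ with $Q\le R$ has an infinite subset that either consists of sums of four atoms, or lies in one family $\F_2(\fb,\fc)$ with $1+Q(\fb)+Q(\fc)\le R$.
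\end{proposition}

\begin{proof}
Lists of length at least $82$ have $N>1$ by \cite[Corollary 3.5]{S1}, so we may fix the length. By the remark above, we may assume that the lists are $x_1\fb_1+\cdots+x_m\fb_m$, with the $\fb_j$ fixed and primitive and each ratio $x_i/x_j$ taking distinct values. Here $m\ge2$, and passing to the limit gives $\sum Q(\fb_j)\le R$. Thus $m\le4$, and if $m=4$ then every $\fb_j$ is an atom.

Let $m\le3$. Since $\sum x_js(\fb_j)=0$, either all the $\fb_j$ are balanced, or $m=3$ and none is. In the first case Lemma \ref{bal} forces $m=2$ with both lengths even. One of the two then has $|h|\ge2$, so $\sum Q(\fb_j)\ge2+7/3$, a contradiction.

So $m=3$ and the sums are non-zero. If no $\fb_j$ is an atom, then each has $Q<5/3$, and hence $|h|\le1$. As the total height is $2$, two of them have odd length. Then $\sum Q(\fb_j)\ge\frac32+\frac32+\frac43=\frac{13}3$, again a contradiction. So one of them is an atom, and the lists have the form \eqref{fam}.
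\end{proof}

\section{Proof of Theorem \ref{crit}}

\noindent Let $\fa$ be as in \eqref{fam}, and let $x$ be irrational. Then
$$
\fa(x)=\fb(ax)+\fc(bx)+\fe(cx)\in D/2+\Z,\qquad|\fe(cx)|<1/2.
$$
If $M(\fb)+M(\fc)\le(D+1)/2$, then $|\fa(x)|<D/2+1$. Hence $|\fa(x)|\le D/2$, and $\fa$ is integral.

Otherwise there are open intervals $I$ and $J$, of some length $\epsilon>0$, such that $\fb(y)+\fc(z)>(D+1)/2$ for $y\in I$ and $z\in J$. Suppose that $|a|>1/\epsilon$, and fix an irrational $y\in I$. As $x$ runs over the numbers $(y+k)/a$ with $k\in\Z$, the value $bx$ runs modulo $1$ over a coset of $\frac1a\Z$. It therefore falls in $J$ for some $k$. At that point $\fa(x)>D/2$, so $\fa$ is not integral. The same holds if $|b|>1/\epsilon$, and the theorem follows.

A similar argument deals with the case in which $\fc$ is an atom.

\begin{lemma}\label{red}
Suppose that a balanced list $\fa$ of height $2$ is the sum of two atoms and a list $\fb$ with $s(\fb)\ne0$ and $M(\fb)\le1$. Then $\fa$ is integral and reducible.
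\end{lemma}

\begin{proof}
Let $\fe'$ be the atom with sum $s(\fb)$ for which $\fg_1=\fb+(-\fe')$ has odd length. Then $\fa=\fg_1+\fg_2$, where $\fg_2$ is a sum of three atoms. Each $\fg_i$ is balanced, has odd length, and satisfies $|\fg_i(x)|<3/2$ for irrational $x$. By \eqref{basic}, $M(\fg_i)=1/2$ and $h(\fg_i)=\pm1$. The heights add up to $2$, so both equal $1$.
\end{proof}

This applies to every balanced sum of four atoms of height $2$: take for $\fb$ two of the atoms whose sums have the same sign.

\section{Lists with $M\le5/6$}

\begin{proposition}\label{table}
There are exactly $70$ primitive lists with positive sum and $M\le5/6$. They are the $35$ lists below and their images under the involution.
\end{proposition}

\begin{center}\small
\begin{tabular}{|c|l|c|c|}
\hline
$M$ & Lists & Odd & Even\\ \hline
$1/2$ & $[2,-1]$ & $1$ & $1$\\ \hline
$2/3$ & $[3,-2]$, $[3,-1]$ & $1$ & $3$\\ \hline
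$3/4$ & $[4,-3]$, $[1,4,-2,-2]$, $[1,8,-3,-4]$, & $4$ & $6$\\
 & $[4,-1]$, $[1,12,-4,-6]$ & &\\ \hline
$4/5$ & $[5,-4]$, $[1,5,-2,-3]$, $[5,-3]$, & $3$ & $9$\\
 & $[2,5,-1,-4]$, $[5,-2]$, $[5,-1]$ & &\\ \hline
$5/6$ & $[6,-5]$, $[1,6,-2,-4]$, $[1,6,-3,-3]$, $[2,6,-3,-4]$, & $19$ & $23$\\
 & $[1,1,6,-2,-2,-3]$, $[1,4,6,-2,-3,-5]$, & &\\
 & $[1,3,-2]$, $[1,12,-3,-8]$, $[1,12,-5,-6]$, & &\\
 & $[1,2,12,-3,-4,-6]$, $[2,3,12,-4,-5,-6]$, & &\\
 & $[3,4,18,-1,-9,-12]$, $[1,3,18,-4,-6,-9]$, & &\\
 & $[2,3,18,-5,-6,-9]$, $[2,3,-1]$, $[1,12,-2,-3,-4]$, & &\\
 & $[1,4,24,-5,-8,-12]$, $[6,-1]$, $[4,6,-2,-3]$, & &\\
 & $[1,5,30,-6,-10,-15]$, $[2,3,5,30,-4,-6,-10,-15]$ & &\\ \hline
\end{tabular}
\end{center}
The last two columns count the lists of odd and of even length, images included.

To prove this, let $\fb$ be primitive with sum $s>0$. Put $\kappa=0$ or $1/2$ according as its length is even or odd. Write
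$$
B(y)=\fb(y/s)=\sum_{(\alpha,\beta)=1}c_{\alpha,\beta}\,\psi(\alpha y/\beta),\qquad A_k(t)=B(k-\kappa+t)+t,
$$
where $\alpha,\beta\ge1$, $k\in\Z$ and $0<t<1$. The function $B$ has slope $-1$, and $A_k$ is an integer valued step function by \eqref{basic}. Since $B$ is odd, the $A_k$ are determined by their values for $t<1/2$, and $M(\fb)$ is the supremum of $A_k(t)-t$.

The condition $M(\fb)\le5/6$ says that each $A_k$ takes only the values $0$ and $1$, and equals $0$ on $(0,1/6)$ and $1$ on $(5/6,1)$. Assume this from now on. Then $B$ is continuous and zero on $\kappa+\Z$, and $A_k(t)$ is the total jump of $B$ between $k-\kappa$ and $k-\kappa+t$.

The jump of $\fb(x)$ at a rational $x$ depends only on the denominator of $x$. So if $B$ jumps at a point with denominator $q$, then all reduced fractions with denominator $q$ are at distance at least $1/6$ from $\kappa+\Z$. This gives
\begin{equation}\label{q}
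q\in\{2,3,4,5,6\}\ \text{ if }\kappa=0,\qquad q\in\{1,3,4,6,10\}\ \text{ if }\kappa=1/2.
\end{equation}
Every entry of $\fb$ divides an entry $b$ that is maximal under divisibility, and $\fb(x)$ jumps at $1/b$. Hence every $\alpha$ that occurs in $B$ divides one of the numbers in \eqref{q}.

\subsection{Even length}
Here $\alpha\le6$. Since $B$ has no jumps at integers, M\"obius inversion gives
\begin{equation}\label{c1}
\sum_\alpha c_{\alpha,\beta}=0\qquad\text{for every }\beta.
\end{equation}
We claim further that, for $\beta>2$ and $(u,\beta)=1$,
\begin{equation}\label{c2}
\sum_{\alpha\equiv u\ (\beta)}c_{\alpha,\beta}=\sum_{\alpha\equiv-u\ (\beta)}c_{\alpha,\beta}.
\end{equation}
This is a form of the terminal lemma of Morrison and Stevens \cite{MS}. We deduce it from Okada's theorem \cite{O} that the numbers $\cot(\pi u/\beta)$, with $0<u<\beta/2$ and $(u,\beta)=1$, are linearly independent over $\mathbb Q$.

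For this purpose give $\psi$ the value $0$ at integers. Then $B(k)=0$ for all $k\in\Z$, and
$$
\psi(\alpha k/\beta)=\frac1{2\beta}\sum_{j=1}^{\beta-1}\cot(\pi j/\beta)\sin(2\pi j\alpha k/\beta).
$$
If \eqref{c2} holds for all denominators larger than $\beta$, then the terms with those denominators cancel on $\Z$. The Fourier coefficient of $k\mapsto B(k)$ at frequency $1/\beta$ then gives $\sum_\alpha c_{\alpha,\beta}\cot(\pi\overline\alpha/\beta)=0$, where $\overline\alpha$ is the inverse of $\alpha$ modulo $\beta$. Thus \eqref{c2} follows by downward induction.

With $\alpha\le6$, equations \eqref{c1} and \eqref{c2} have no non-zero solution for $\beta=6$ or $\beta\ge8$. For $\beta=7$ they say that $c_{\alpha,7}=c_{7-\alpha,7}$ and $c_{4,7}+c_{5,7}+c_{6,7}=0$. For $2\le\beta\le5$, the solutions are the integer combinations of the functions in the next table, where $\fa/\beta$ means $\fa(y/\beta)$. The table shows their contributions to $A_0(t),\ldots,A_{\beta-1}(t)$ on the intervals
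$$
I_1=(\tfrac16,\tfrac15),\quad I_2=(\tfrac15,\tfrac14),\quad I_3=(\tfrac14,\tfrac13),\quad I_4=(\tfrac13,\tfrac25),\quad I_5=(\tfrac25,\tfrac12).
$$
\begin{center}\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $I_1$ & $I_2$ & $I_3$ & $I_4$ & $I_5$\\ \hline
$U=[3,-1]/2$ & 00 & 00 & 00 & 01 & 01\\
$V=[5,-1]/2$ & 00 & 01 & 01 & 01 & 11\\
$W=[5,-1]/4$ & 0000 & 0001 & 0001 & 0001 & 0011\\
$X=[4,-1]/3$ & 000 & 000 & 001 & 001 & 001\\
$Y=[5,-2]/3$ & 000 & 010 & 010 & 010 & 011\\
$Z=[6,-1]/5$ & 00001 & 00001 & 00001 & 00011 & 00011\\
$Z'=[4,6,-2,-3]/5$ & 00001 & 00001 & 01001 & 01001 & 01001\\ \hline
\end{tabular}
\end{center}

For $p=2,3,5,7$, call the terms with $p\mid\beta$ the $p$-part of $B$. Fix $t$. By the Chinese remainder theorem, the oscillation (maximum minus minimum) of $A_k(t)$ in $k$ is the sum of the oscillations contributed by the $p$-parts. This sum is at most $1$.

On $I_3$ the $7$-part contributes $0,c_{6,7},c_{5,7},c_{4,7}$ at $k=0,1,4,5$. These add up to zero, so the $7$-part vanishes. Columns $I_3$ and $I_5$ show that a non-zero $3$-part is $\pm X$ or $\pm Y$. Column $I_4$ shows that a non-zero $5$-part is $\pm Z$ or $\pm Z'$. For a $2$-part $uU+vV+wW$, column $I_5$ gives $|u|+|w|\le1$. Columns $I_2$ and $I_4$ then leave only $0$, $\pm U$, $\pm V$, $\pm W$, $\pm(V-U)$ and $\pm(V-W)$. Each non-zero $3$-part or $5$-part oscillates on both $I_3$ and $I_4$, and each non-zero $2$-part oscillates on at least one of them. So at most one $p$-part is non-zero. Call it $P$, with $P=0$ if there is none.

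By \eqref{c1}, the terms with $\beta=1$ are a combination of
\begin{gather*}
\Phi_2=[2,-1],\quad\Phi_3=[3,-1],\quad\Phi_4=[4,-2],\\
\Phi_5=[5,-1],\quad\Phi_6=[1,6,-2,-3].
\end{gather*}
Here $\Phi_q$ jumps by $1$ exactly at the reduced fractions with denominator $q$. If these terms contribute $f_i$ on $I_i$, then $f_2-f_1=f_5-f_4$, and
$$
B=P+f_1\Phi_6+(f_2-f_1)\Phi_5+(f_3-f_2)\Phi_4+(f_4-f_3)\Phi_3+\gamma\Phi_2.
$$
The integer $\gamma$ is fixed by the slope. The only remaining condition is that $A_k(t)\in\{0,1\}$ on each $I_i$.

For $P=0$ there are $12$ solutions $f\in\{0,1\}^5$. With $\epsilon,\epsilon'\in\{0,1\}$, the solutions in the other cases are
\begin{gather*}
U:\ (\epsilon,\epsilon,\epsilon',0,0),\qquad V:\ (\epsilon,0,0,0,-\epsilon),\qquad V-U:\ (\epsilon,0,0,\epsilon,0),\\
X:\ (\epsilon,\epsilon,0,0,0),\qquad W,\ V-W,\ Y,\ Z,\ Z':\ (0,0,0,0,0),
\end{gather*}
together with those obtained by replacing $P$ by $-P$ and each $f_i$ by $1-f_i$. This makes $12+2\cdot15=42$ solutions. Clearing denominators gives the $42$ lists of even length in the proposition.

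\subsection{Odd length}
If $s$ is odd, the involution reduces us to even length, and gives $22$ lists. Suppose that $s$ is even, so that some even $\beta$ occurs.

By \eqref{q} there are no jumps at points with denominator $5$, and hence $c_{5,\beta}+c_{10,\beta}=0$ for all $\beta$. For even $\beta$ the number $\alpha$ is odd, so only $\alpha=1$ and $\alpha=3$ can occur.

Let $\beta$ be the largest even denominator that occurs. The total jump of $B$ on $(k-1/2,k+1/2)$ is $1$ for every $k$. Its Fourier coefficient at frequency $1/\beta$ gives
$$
c_{1,\beta}+c_{3,\beta}\big(1+2\cos(2\pi\overline3/\beta)\big)=0.
$$
So $c_{3,\beta}\ne0$ and the cosine is rational. As $\beta$ is even and prime to $3$, it equals $2$ or $4$.

For $1/6<t<1/2$, the terms with even denominator contribute to $A_k(t)$ only their jump at $k-1/3$. This contribution is independent of $t$, is non-constant in $k$, has period $4$, and is the same at $k=0$ and $k=2$. The other terms contribute a function of $k$ with odd period, which must be constant because the total oscillation is at most $1$. Therefore $A_k(t)=g(k)$ for $1/6<t<1/2$, where $g:\Z/4\Z\to\{0,1\}$ is non-constant and $g(0)=g(2)$.

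There are six such $g$, and each determines $B$. They are realized by $[1,3,-2]$, $[2,3,-1]$, $[1,12,-2,-3,-4]$ and their images. This proves Proposition \ref{table}.

\section{Proof of Theorem \ref{class}}

\noindent Suppose that $\F_2(\fb,\fc)$ contains infinitely many integral lists. Then $M(\fb)+M(\fc)\le3/2$ by Theorem \ref{crit}. One of the two lists has $M\le3/4$, so it appears in Proposition \ref{table}. Not being an atom, it has $M\ge2/3$. The other therefore has $M\le5/6$, and appears there too.

By \eqref{basic}, these lists have height $0$ or $\pm1$ according as the length is even or odd. To reach height $2$, at least one of them, say $\fb$, must have odd length. Conversely, the family is then infinite. Indeed, choose the sign of $a$ so that $h(a\fb)=1$. If $\fc$ has odd length, choose the sign of $b$ likewise; if not, take $b$ large and positive.

The possible values of $(M(\fb),M(\fc))$, in either order, are $(2/3,2/3)$, then $(2/3,M)$ with $3/4\le M\le5/6$, and finally $(3/4,3/4)$. The number of pairs is accordingly
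$$
(1+3)+(64+3\cdot26)+(10+4\cdot6)=180.
$$

Now suppose that infinitely many members of one of these families are reducible, say
\begin{equation}\label{dec}
a\fb+b\fc+c\fe=\fg_1+\fg_2.
\end{equation}
By Bober's theorem \cite{B}, each $\fg_i$ is either a dilate of one of $52$ fixed lists, or a balanced sum of three atoms. Pass to a subsequence on which these shapes are fixed. Apply the remark before Proposition \ref{reduce} to $a,b,c$ and the parameters of the $\fg_i$. Then $a,b,c$ lie in three different classes, and \eqref{dec} eventually holds class by class. Each $\fg_i$ either lies in one class or, being balanced, has its three atoms in three different classes.

If one of the $\fg_i$ lies in a single class, then the other must be spread over three. At least two classes then carry just one atom, which is impossible since $\fb$ and $\fc$ are not atoms. So both $\fg_i$ are spread over three classes, and both meet the classes of $a$ and of $b$. Their third atoms must both lie in the class of $c$, as the left side of \eqref{dec} occupies only three classes.

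Up to scaling there is only one linear relation among $a,b,c$. So the sums of the atoms of $\fg_1$ and $\fg_2$ are in the same ratio in all three classes. In the class of $c$ the two atoms add up to an atom, so this ratio is $1:1$ or $2:-1$, in some order.

With ratio $1:1$, a sum of two atoms is an atom or has $M=1$, and so cannot be a dilate of $\fb$. With ratio $2:-1$, the only primitive non-atoms with positive sum are
$$
[4,-1,-2]=[-2,4]+[-1],\qquad[1,4,-2,-2]=[-2,4]+[1,-2].
$$
This leaves the two pairs in which $\fb=[4,-1,-2]$ and $\fc$ is either of these lists.

For those two pairs, take $\fg_1=2a[-1,2]+2b[-1,2]+[2c]$. Both $\fg_1$ and the remainder $\fg_2$ are balanced sums of three atoms, of odd length. As in Lemma \ref{red}, every member of the family is reducible. This completes the proof.

\section{Completing the proof of Theorem \ref{main}}

\subsection{Part 1}
The $32$ families are as follows.
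\begin{itemize}
\item[(a)] The sums of four atoms of height $2$. They form the two families
$$
[a+b+c,-a,-b,-c],\qquad[2a,-a,2b,-b,-c,c-a-b].
$$
\item[(b)] The $18$ families $\F_2(\fb,[1])$, where $\fb$ is one of the ten lists named in Lemma \ref{small} or its image. The balanced list $[1,-3,-4,6]$ and its image are omitted.
\item[(c)] The $12$ families $\F_2(\fb,\fc)$ in which either $\fb=[1,4,-2]$ and $\fc$ is one of $[3,-1]$, $[1,6,-2,-3]$, $[4,-1]$, $[1,4,-2]$; or $\fb$ is in \eqref{odd} and $\fc$ is $[3,-1]$ or $[1,6,-2,-3]$.
\end{itemize}
The families in (a) and (b) are integral and reducible by Lemmas \ref{small} and \ref{red}. Those in (c) are integral by Theorem \ref{crit} and Proposition \ref{table}. The four families missing from \cite{S2} are those in (b) with $\fb=[1,-3,12]$, $[1,-4,12]$, $[1,-3,-4,12]$ and $[1,-4,-6,12]$.

Suppose that infinitely many of our lists lie outside these families. Apply Proposition \ref{reduce} with $R=4+12\delta<61/15$. Then infinitely many of them lie in one family $\F_2(\fb,\fc)$ with $Q(\fb)+Q(\fc)<46/15$.

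Suppose first that $\fc$ is an atom, so that $Q(\fb)<31/15$. The family then consists of the sums of a dilate of $\fb$ and two atoms, of which at least one has the form $[k]$ because $|h(\fb)|\le2$ and the total height is $2$, unless $\fb$ is a sum of two atoms. By Lemma \ref{small} we are in (a) or (b). Here an atom is itself regarded as a sum of two atoms.

If neither list is an atom, both have $Q<26/15$, and hence $|h|\le1$. So one of them, say $\fb$, has odd length, and $Q(\fb)$ is $3/2$ or $5/3$. Then $(Q(\fb),Q(\fc))$ is $(\frac32,\frac43)$, $(\frac32,\frac32)$ or $(\frac53,\frac43)$, and we are in (c). Each case is a contradiction.

\subsection{Part 2}
The list $\fb=[1,15,-3]$ has $Q(\fb)=31/15$, and takes the value $31/30$ at $(4/15)^+$. For positive $b\equiv18\pmod{30}$, put $c=b+13$ and
$$
\fa=[3,2c,-1,-15,-b,-c]\in\F_2(\fb,[1]).
$$
By Theorem \ref{crit}, only finitely many of these lists are integral. On the other hand,
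$$
Q(\fa)=\frac{61}{15}+2\Big(-\frac7{5b}+\frac{11}{30c}-\frac{(b,c)^2}{bc}\Big)<\frac{61}{15},
$$
so that $N(\fa)<1/3+1/180$.

\subsection{Part 3}
We apply Proposition \ref{reduce} with $R=4+12\delta<13/3$ to any infinite set of irreducible integral lists. Theorem \ref{crit} and Lemma \ref{red} rule out sums of four atoms, and families in which $\fb$ or $\fc$ is an atom. So infinitely many of the lists lie in one of the families of Theorem \ref{class} with $Q(\fb)+Q(\fc)<10/3$.

Both $\fb$ and $\fc$ then have $Q<2$. By Lemma \ref{small} they are sums of two atoms, since $M([1,-3,9])>5/6$. Proposition \ref{table} and \eqref{atoms} leave the following $27$ pairs.
\begin{itemize}
\item Twenty pairs in which $\fc$ is $[3,-1]$ or $[1,6,-2,-3]$, and $\fb$ is in \eqref{odd} or is one of
$$
[1,4,-2],\ [10,-2,-5],\ [3,4,-6],\ [3,4,-2],\ [10,-4,-5],\ [5,6,-10].
$$
\item Four pairs in which $\fb=[1,4,-2]$ and $\fc$ is $[4,-1]$, $[1,4,-2]$, $[3,-2]$ or $[6,-2,-3]$.
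\item Three pairs in which $\fb=[6,-2,-3]$ and $\fc$ is $[4,-1]$, $[5,-1]$ or $[1,10,-2,-5]$.
\end{itemize}
Thus only finitely many irreducible integral lists lie outside these $27$ families.

Finally, the family $\F_2([1,4,-2],[4,-3])$ is integral, and all but finitely many of its members are irreducible. Their norms tend to $(1+\frac32+\frac{11}6)/12=13/36$, while in each of the $27$ families the norms tend to a smaller limit. So the assertion fails for $\delta>1/36$.

\section{Proof of Theorem \ref{exc}}

\noindent If $D=1$, then $\fa(x)\in1/2+\Z$, and $N(\fa)\le1/4$ forces $M(\fa)=1/2$.

If $D=2$, finiteness follows from Theorem \ref{main}. The list of the ratio \eqref{ex},
$$
\fa=[6,10,15,90,-3,-5,-18,-20,-30,-45],
$$
is primitive and balanced, and has height $2$. Its image is
$$
\overline\fa=5[1,-3,-4,9]+[3,-18].
$$
The two pieces have $Q=5/2$ and $Q=5/3$, and $\langle[1,-3,-4,9],[3,-18]\rangle=-3/4$. Therefore
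$$
Q(\fa)=\frac52+\frac53-\frac25\cdot\frac34=\frac{58}{15},\qquad N(\fa)=\frac{29}{90}<\frac13.
$$
When $n=24$, all the arguments in \eqref{ex} are below $53^2$, and the exponent of the prime $53$ is
$$
(40+6+4+2)-(20+13+9+8+2+1)=-1.
$$
So $\fa$ is not integral.

Now let $D\ge3$. The list $[1,21,-7,-10]$ has $Q=311/105<3$, and takes the value $32/21>3/2$ at $(2/21)^+$. Its image $\fb=[2,7,42,-1,-10,-14,-21]$ has sum $5$ and height $1$. For a large integer $T$, put
$$
\fa=T^{D-2}\fb+[-1,-T,\ldots,-T^{D-3},-c],\qquad c=5T^{D-2}-\sum_{j=0}^{D-3}T^j.
$$
This list is primitive and balanced, and has height $D$. As $T\to\infty$, the inner products between $T^{D-2}\fb$ and the other entries tend to zero, as do those among the other entries. Hence $Q(\fa)\to311/105+D-1<D+2$.

On some open box in $(\mathbb R/\Z)^{D-1}$ we have
$$
\fb(y)-\sum_{j=0}^{D-3}\psi(z_j)>\frac32+\frac{D-2}2=\frac{D+1}2.
$$
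For large $T$, a choice of nested intervals gives an irrational $x$ for which the point with $z_j=T^jx$ and $y=T^{D-2}x$ lies in this box. Then $\fa(x)>D/2$, so $\fa$ is not integral. This proves the theorem.

\end{document}
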